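\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{{\rm d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\step}[2]{\smallskip\noindent$\diamond$ \textsc{Step #1: (#2)}}

\title[Ground states of relativistic star clusters]{On ground states and maximally mixed equilibria of relativistic star clusters}
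\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spherically symmetric Einstein--Vlasov system conserves the ADM mass and rearranges the particle density in phase space. It has been an open problem, since an attempt by Wolansky in 2001, whether its static solutions arise as minimizers. We show that they do, by adapting the maximal mixing scheme of Dolce and Drivas for two-dimensional fluids. If the particle number is small relative to the phase space density, then the binding energy has exactly one minimizer among the states in the weak closure of the orbit that obey $2m/r\le\beta$, where $\beta<1$ is prescribed. This minimizer is static and does not saturate the constraint. Every isotropic equilibrium in this regime that is nonincreasing in the particle energy is such a minimizer. We also obtain static minimizers of Casimir and energy--Casimir functionals. Finally, these equilibria are nonlinearly stable in the mass norm at all times at which $2m/r\le\beta$, and this bound can first fail only in a microscopic ball about the center.
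\end{abstract}

\maketitle

\section{Introduction}

Let $f(t,x,v)\ge0$, with $x,v\in\RR^3$, be the density of a spherically symmetric cluster of collisionless particles of unit rest mass. Write $r=|x|$, $v_r=x\cdot v/r$ and $\jb v=\sqrt{1+|v|^2}$, and take $G=c=1$. For the metric $-e^{2\mu}\dd t^2+e^{2\lambda}\dd r^2+r^2\dd\Omega^2$, the Einstein--Vlasov system reads \cite{RR92}
\begin{gather}
\partial_tf+e^{\mu-\lambda}\frac{v}{\jb v}\cdot\nabla_xf-\Big(v_r\,\partial_t\lambda+e^{\mu-\lambda}\jb v\,\partial_r\mu\Big)\frac xr\cdot\nabla_vf=0,\label{vlasov}\\
e^{-2\lambda}=1-\frac{2m}{r},\qquad \partial_r\mu=e^{2\lambda}\Big(\frac m{r^2}+4\pi rp\Big),\qquad \mu|_{r=\infty}=0,\label{field}
\end{gather}
where the enclosed mass, the energy density and the radial pressure are
\[
m=4\pi\int_0^r\rho\,s^2\dd s,\qquad \rho=\int\jb vf\,\dd v,\qquad p=\int\frac{v_r^2}{\jb v}f\,\dd v .
\]
By a \emph{state} we mean a measurable $f(x,v)\ge0$, invariant under simultaneous rotations of $x$ and $v$, with
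\[
\|f\|:=\iint\jb v|f|\,\dd x\dd v<\infty,\qquad \Gamma(f):=\sup_{r>0}\frac{2m(r)}r<1 .
\]
Each state determines $\lambda$ and $\mu$ through \eqref{field}. A compactly supported $C^1$ state launches a unique local classical solution \cite{RR92}, which has the following conserved quantities:
\begin{align*}
\text{ADM mass:}\quad&\sM(f):=\iint\jb vf\,\dd x\dd v,\\
\text{particle number:}\quad&\sN(f):=\iint e^\lambda f\,\dd x\dd v,\\
\text{Casimirs:}\quad&\sC_\chi(f):=\iint e^\lambda\chi(f)\,\dd x\dd v,\qquad \chi(0)=0 .
\end{align*}
We call $\sB:=\sM-\sN$ the \emph{binding energy}, so that bound systems have $\sB<0$.

Conservation of the Casimirs says that the distribution function $d_f(\ell):=\iint_{\{f>\ell\}}e^\lambda\dd x\dd v$ does not change. The solution therefore stays on the orbit $\cO_{f_0}:=\{f:\ d_f=d_{f_0}\}$ of its datum. Over long times the density may mix, and particles may leave to infinity. Both effects are allowed for in the set of states
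\begin{equation}\label{closure}
\overline{\cO}_{f_0}:=\Big\{f\ :\ \iint e^\lambda(f-c)_+\,\dd x\dd v\le\iint e^{\lambda_0}(f_0-c)_+\,\dd x\dd v\ \text{ for all } c\ge0\Big\}.
\end{equation}
These are the inequalities which describe the weak closure of a rearrangement class \cite{Douglas,DD}.

\begin{definition}
A \emph{monotone equilibrium} is a state $f\neq0$ of the form $f=F(E)$, where $E=e^\mu\jb v$ is the particle energy and $F$ is bounded and nonincreasing.
\end{definition}

Since $E$ is constant along characteristics, these are static solutions of \eqref{vlasov}--\eqref{field}. They include the standard isotropic models of star clusters. In Newtonian gravity such models are minimizers, and this is the basis of their nonlinear stability \cite{GuoRein,LMR11,LMR12}. In general relativity, Wolansky \cite{Wol} proposed a variational construction under an upper bound on $\Gamma$. Andr\'easson and Kunze \cite{AK20} found that his treatment of this obstacle is incorrect, and they posed the problem of \emph{whether static solutions of the Einstein--Vlasov system arise as minimizers of a variational problem} \cite{AK20,AK23}. Our first result answers this affirmatively. We prove it in \S\ref{sec:min}.

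\begin{theorem}\label{thm:ground}
For every $\beta\in(0,1)$ there are $\alpha_0,C>0$ with the following property. Let $f_0\ne0$ be a bounded state with
\begin{equation}\label{small}
\alpha:=\big(\sN(f_0)^2\,\|f_0\|_{L^\infty}\big)^{1/3}\le\alpha_0 .
\end{equation}
Then there is a unique state $f_*$, the \emph{ground state} of $\cO_{f_0}$, which attains
\begin{equation}\label{vp}
\min\big\{\sB(f)\ :\ f\in\overline{\cO}_{f_0},\ \Gamma(f)\le\beta\big\}.
\end{equation}
It has the following properties:
\begin{itemize}
\item[(i)] $f_*$ is a monotone equilibrium and belongs to $\cO_{f_0}$. It has compact support if $f_0$ does.
\item[(ii)] The obstacle is not touched: $\Gamma(f_*)\le C\alpha\le\beta/2$.
\item[(iii)] $f_*$ is the only monotone equilibrium in $\cO_{f_0}\cap\{\Gamma\le\beta\}$.
\end{itemize}
\end{theorem}

By (iii), \emph{every} monotone equilibrium that satisfies \eqref{small} and $\Gamma\le\beta$ is the strict minimizer of the ADM mass on $\cO_{f}\cap\{\Gamma\le\beta\}$.

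\begin{remark}[On the hypotheses]
The number $\alpha$ is dimensionless. Condition \eqref{small} says that the particle number is well below the Oppenheimer--Volkoff limit for a degenerate gas with the same maximal phase space density. It puts no restriction on the shape of $F$, which may have jumps and flat parts. If $\beta\ge8/9$, regular monotone equilibria satisfy $\Gamma\le\beta$ automatically, by Buchdahl's inequality \cite{Buchdahl}. Some bound on $\Gamma$ is needed in \eqref{vp}: Zeldovich \cite{Zel} observed that, without one, any number of particles can be arranged to have arbitrarily small ADM mass.
\end{remark}

Dolce and Drivas \cite{DD}, developing work of Shnirelman \cite{Shn}, obtain \emph{maximally mixed} steady Euler flows by minimizing a strictly convex Casimir on the weak closure of the orbit at fixed energy. The next theorem gives the relativistic counterpart, together with the energy--Casimir principle. In (i) we fix $\sB$ rather than $\sM$, because a particle that drifts slowly to infinity takes its rest mass along.

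\begin{theorem}\label{thm:casimir}
Let $\beta$ and $\alpha_0$ be as in Theorem \ref{thm:ground}.
\begin{itemize}
\item[(i)] Let $f_0$ satisfy \eqref{small}, $\Gamma(f_0)\le\beta$ and $\sB(f_0)<0$. Let $\chi:[0,\infty)\to[0,\infty)$ be strictly convex with $\chi(0)=0$. Then $\sC_\chi$ attains its minimum on
\[
\overline{\cO}_{f_0}\cap\{\sB=\sB(f_0)\}\cap\{\Gamma\le\beta\},
\]
and every minimizer is the ground state of its own orbit. In particular it is static.
\item[(ii)] Let $0<k<3/2$, $\gamma=1+1/k$ and $0<N\le\alpha_0^{3/2}$. Then $\sM(f)+\iint e^\lambda f^\gamma\,\dd x\dd v$ attains its minimum on $\{\sN=N\}\cap\{\Gamma\le\beta\}$. Every minimizer is a compactly supported static polytrope $f=\gamma^{-k}(E_0-E)_+^k$, with $E_0<1$ and $\Gamma(f)\le\beta/2$.
\end{itemize}
\end{theorem}

Much of the interest in the variational problem comes from its bearing on the dynamics. In \S\ref{sec:stab} we prove:

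\begin{theorem}\label{thm:stab}
Let $f_*$ be a monotone equilibrium which satisfies \eqref{small} and $\Gamma(f_*)\le\beta$. For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $f$ is a classical solution with $\|f(0)-f_*\|\le\delta$ and $\Gamma(f(0))\le\beta$, then at every time $t$ of its existence at which $\Gamma(f(t))\le\beta$ we have
\[
\|f(t)-f_*\|\le\varepsilon,\qquad\text{and}\qquad \frac{2m(t,r)}r<\beta\quad\text{for all } r>\frac{4\varepsilon}\beta .
\]
\end{theorem}

\begin{remark}[What remains conditional]
We prove neither global existence nor that the bound $\Gamma\le\beta$ propagates, so Theorem \ref{thm:stab} is a conditional stability theorem. It shows that the cluster can leave the $\varepsilon$-neighborhood of $f_*$ only after $2m/r$ has reached $\beta$ on a sphere of radius at most $4\varepsilon/\beta$. Here $\beta$ may be fixed as close to $1$ as we like. Closeness in the norm $\|\cdot\|$ cannot exclude this event, since an arbitrarily small mass becomes compact when placed in a small enough ball. The perturbation need not be dynamically accessible, and it need not be small in $L^\infty$.
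\end{remark}

The scheme of the proof is that of \cite{DD}. We minimize on the convex set cut out by the inequalities \eqref{closure}, and we test the minimizer against partial rearrangements $(1-s)f+s\,f\circ\phi$. Two further ingredients are needed.

First, we do not treat $\Gamma\le\beta$ as an obstacle. We modify the Hamiltonian constraint where $2m/r>\beta$ and minimize freely. The set \eqref{closure} bounds $f$ pointwise and allows unbound particles to be removed. These two facts force the minimizer out of the modified region.

Second, uniqueness follows from a comparison of all the level sets of two equilibria under dilations. This comparison turns out to be a contraction.

\section{Connection to earlier variational theories}

Static solutions of \eqref{vlasov}--\eqref{field} have long been constructed by prescribing $F$ and solving an ordinary differential equation for $\mu$ \cite{RR93,RaR}. This gives no extremal property. After identifying the gaps in \cite{Wol}, Andr\'easson and Kunze \cite{AK23} solved the Euler--Lagrange equation of Wolansky's particle number--Casimir functional by a fixed point argument. They left open whether the solutions are minimizers. Wolansky fixes the mass and varies the particle number. In Theorem \ref{thm:casimir}(ii) these roles are exchanged, which leads to an Euler--Lagrange equation of the same form.

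The linear stability theory goes back to Ipser and Thorne \cite{IT}, and the Hamiltonian structure is described by Kandrup and Morrison \cite{KM}. Had\v zi\'c and Rein \cite{HR13,HR15} proved that, at small central redshift, the second variation is coercive on linearly dynamically accessible perturbations. Had\v zi\'c, Lin and Rein \cite{HLR} proved linear instability at large redshift, so some smallness assumption is to be expected. We refer to the review \cite{Rein}. We know of no earlier nonlinear stability statement, conditional or not, for nontrivial static solutions of this system with a regular center.

Our use of rearrangements has clear precedents. Burton \cite{Burton} derived stability of planar flows from extremality on a rearrangement class. Lemou, M\'ehats and Rapha\"el \cite{LMR11,LMR12} developed rearrangement with respect to the particle energy for the Vlasov--Poisson system. They proved that nonincreasing spherical models are local minimizers and are orbitally stable. The passage from compactness of minimizing sequences to stability in \S\ref{sec:stab} follows this tradition.

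Finally, the idea that a cluster relaxes by mixing is due to Lynden-Bell \cite{LB}. Tremaine, H\'enon and Lynden-Bell \cite{THL} formulated it in terms of convex Casimirs. Theorem \ref{thm:casimir}(i) shows that the resulting extremal problem has static solutions in general relativity, once evaporation is allowed and all the inequalities \eqref{closure} are retained. As with fluids, it does not assert that the evolution reaches them.

\section{Some questions}

\begin{question}[Microscopic collapse]
Does the bound $\Gamma\le\beta$ persist for perturbations of $f_*$ that are small in a smooth topology? By Theorem \ref{thm:stab}, only an arbitrarily small neighborhood of the center has to be controlled.
\end{question}

\begin{question}[Beyond small redshift]
Along a given family of equilibria, how far does the minimizing property extend? Does it persist, in a local form, up to the onset of linear instability?
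\end{question}

\section{The mass on the weak closure of the orbit}\label{sec:mass}

From now on $\beta$ is fixed and, unless stated otherwise, $C$ depends only on $\beta$.

Given a state $f$, introduce the canonical momentum $q$ by $q_r=e^\lambda v_r$ and $q_\perp=v_\perp$, and put $g(x,q)=f(x,v)$. Since $\dd q=e^\lambda\dd v$, the Casimirs become $\iint\chi(g)\,\dd x\dd q$, and \eqref{closure} no longer involves the metric. The mass, in turn, becomes nonlinear. With $a=e^{-2\lambda}$ we have
\[
\rho=\int H(a)\,g\,\dd q,\qquad H(a):=\sqrt{a(1+|q_\perp|^2)+a^2q_r^2}=\sqrt a\,\jb v .
\]
For $0<a\le1$,
\begin{equation}\label{Hbounds}
a\jb q\le H(a)\le\sqrt a\,\jb q,\qquad 0\le\partial_aH\le H/a .
\end{equation}

Let $a_0=(1-\beta)/2$. Fix a $C^1$ function $\kappa:[0,\infty)\to[a_0,1]$ with $-1\le\kappa'\le0$ and $\kappa(s)=1-s$ on $[0,\beta]$. Let $\cX$ be the set of spherically symmetric $g\ge0$ with $\iint\jb qg<\infty$. For $g\in\cX$ consider the modified constraint equation
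\begin{equation}\label{ode}
m'=\Phi_g(r,m):=4\pi r^2\int H\big(\kappa(2m/r)\big)\,g\,\dd q,\qquad m(0)=0 .
\end{equation}

\begin{lemma}\label{lem:ode}
Equation \eqref{ode} has a unique absolutely continuous solution $m_g$ on $[0,\infty)$. Put $a_g=\kappa(2m_g/r)$. For $g,\tilde g\in\cX$ we have
\begin{equation}\label{duhamel}
m_{\tilde g}(r)-m_g(r)=\iint_{|x|<r}\exp\Big(-\int_{|x|}^rb\Big)H(a_{\tilde g})\,(\tilde g-g)\,\dd x\dd q,
\end{equation}
for a function $b$ with $0\le b(r)\le Cr\int\jb qg\,\dd q$.
\end{lemma}

\begin{proof}
The function $\Phi_g$ is continuous in $m$ and is bounded by the integrable function $4\pi r^2\int\jb qg\,\dd q$. So a solution exists by Carath\'eodory's theorem. By \eqref{Hbounds},
\begin{equation}\label{dPhi}
0\le-\partial_m\Phi_g\le\frac{2}{a_0r}\,\Phi_g .
\end{equation}
Let $m$ and $\tilde m$ be any solutions for $g$ and $\tilde g$. Their difference $D=\tilde m-m$ satisfies
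\[
D'=-bD+4\pi r^2\!\int H\big(\kappa(2\tilde m/r)\big)(\tilde g-g)\,\dd q,\qquad b:=-\int_0^1\partial_m\Phi_g(r,m+sD)\,\dd s .
\]
Integrate from $r_0>0$ and let $r_0\to0$, using $b\ge0$ and $D(r_0)\to0$. This gives \eqref{duhamel}. Taking $\tilde g=g$ gives uniqueness.
\end{proof}

Define $\sM_\beta(g):=m_g(\infty)$, $\sN(g):=\iint g$ and $\sB_\beta:=\sM_\beta-\sN$. By \eqref{Hbounds} and \eqref{duhamel},
\begin{equation}\label{basic}
a_0\iint\jb qg\le\sM_\beta(g),\qquad \sup_r|m_{\tilde g}-m_g|\le\iint\jb q|\tilde g-g|,\qquad g\le\tilde g\ \Rightarrow\ m_g\le m_{\tilde g}.
\end{equation}
Dominated convergence in \eqref{duhamel} yields the first variation
\begin{equation}\label{var}
\frac{\dd}{\dd s}\Big|_{s=0^+}\sB_\beta\big((1-s)g+s\tilde g\big)=\iint(E_g-1)(\tilde g-g),
\end{equation}
where
\[
E_g:=W_g\,H(a_g),\qquad W_g(r):=\exp\Big(\int_r^\infty\partial_m\Phi_g(s,m_g(s))\,\dd s\Big).
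\]

By uniqueness in Lemma \ref{lem:ode}, the states with $\Gamma\le\beta$ correspond one-to-one to those $g\in\cX$ for which $2m_g/r\le\beta$ everywhere. For them $m_g=m$ and $\sB_\beta(g)=\sB(f)$. Moreover, since $\partial_aH=(\jb v^2+v_r^2)/(2\sqrt a\jb v)$,
\[
-\partial_m\Phi_g=4\pi re^{2\lambda}(\rho+p)=\partial_r(\lambda+\mu).
\]
Hence $W_g=e^{\lambda+\mu}$, and $E_g=e^\mu\jb v$ is the particle energy.

We next show that loss of particles, either in $x$ or in $q$, cannot lower the binding energy in the limit.

\begin{lemma}\label{lem:lsc}
Let $g_n\in\cX$ with $\sup_n\sM_\beta(g_n)<\infty$, and let $g_n\rightharpoonup g$ in $L^\gamma(\RR^6)$ for some $1<\gamma<\infty$. Then $g\in\cX$ and $\sB_\beta(g)\le\liminf_n\sB_\beta(g_n)$.
\end{lemma}

\begin{proof}
In this proof $C$ may depend on the sequence. By \eqref{basic}, $\iint\jb qg_n\le C$, and so $g\in\cX$.

Fix $L,P>0$ and write $g^P=g\mathbf 1_{|q|\le P}$. By H\"older's inequality the functions $m_{g_n^P}$ are equicontinuous on $[0,L]$. Suppose a subsequence converges uniformly to $m$. Then $H(a_{g_n^P})\to H(\kappa(2m/r))$ pointwise and boundedly on $\{0<|x|\le L,\ |q|\le P\}$. We may therefore pass to the limit in the integral form of \eqref{ode}, and find $m=m_{g^P}$. Thus $m_{g_n^P}(L)\to m_{g^P}(L)$.

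For $|x|>L$ we have $H(a_{g_n})\ge a_{g_n}\ge1-C/L$. Also $\iint_{|q|>P}g_n\le C/P$. Using the monotonicity in \eqref{basic}, we get
\[
\sB_\beta(g_n)\ge m_{g_n^P}(L)-\iint_{|x|<L}g_n^P-\frac CP-\frac CL .
\]
Let $n\to\infty$, then $P\to\infty$, and then $L\to\infty$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $g=c\mathbf 1_{\{|x|<L,\ |q|<P\}}$ with $P\le1$, and let $N'=\sN(g)$. If $3N'/L\le\beta$, then
\[
\sB_\beta(g)\le\frac{N'P^2}2-\frac{a_0N'^2}{2L}.
\]
\end{lemma}

\begin{proof}
We have $m_g\le\sqrt2N'\min\{1,r^3/L^3\}$, so $2m_g/r\le\beta$. On the support of $g$ it follows that $H\le1+P^2/2-m_g/L$. Also $m_g(r)\ge a_0\iint_{|x|<r}g$. Integrating against $g$ gives the claim.
\end{proof}

\section{Characterization of the minimizers}\label{sec:min}

Let $0\ne g_0\in L^1\cap L^\infty(\RR^6)$ be nonnegative, with decreasing rearrangement $g_0^\star$ on $(0,\infty)$. Put $N=\sN(g_0)$, $K=\|g_0\|_{L^\infty}$ and $\alpha=(N^2K)^{1/3}$. We minimize $\sB_\beta$, with no obstacle, on the convex set
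\[
\cK(g_0):=\Big\{g\in\cX\ :\ \iint(g-c)_+\le\iint(g_0-c)_+\ \text{ for all } c\ge0\Big\}.
\]
Its elements satisfy $g\le K$ and $\sN(g)\le N$.

\subsection{Existence}

Choose $s_0>0$ with $c:=g_0^\star(s_0)>0$. The function in Lemma \ref{lem:test} belongs to $\cK(g_0)$ when its support has measure $s_0$. This fixes $LP$ and $N'$, and for large $L$ the lemma gives $\sB_\beta<0$.

A minimizing sequence is bounded in $L^2$ and eventually has $\sM_\beta\le N$. The functionals $\iint(g-c)_+$ are weakly lower semicontinuous. By Lemma \ref{lem:lsc}, there is therefore a minimizer $g\in\cK(g_0)$, and $g\ne0$.

Since $\cK(g_0)$ is convex, \eqref{var} shows that every minimizer satisfies
\begin{equation}\label{EL}
\iint(1-E_g)\,g\ \ge\ \iint(1-E_g)\,\tilde g\qquad\text{for all }\tilde g\in\cK(g_0).
\end{equation}
The choice $\tilde g=g\mathbf 1_{E_g\le1}$ shows that $g=0$ a.e.\ on $\{E_g>1\}$.

\subsection{The obstacle is not touched}

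\begin{lemma}\label{lem:apriori}
Let $g\in\cX$ satisfy $g\le K$, $\sN(g)\le N$ and $g=0$ a.e.\ on $\{E_g>1\}$. If $\alpha=(N^2K)^{1/3}\le\alpha_0$ and $\alpha_0$ is small enough, then $g$ corresponds to a state with
\[
\Gamma\le C\alpha\le\beta/2,\qquad -\mu\le C\alpha .
\]
\end{lemma}

\begin{proof}
Write $W=W_g$ and $\cN(r)=\iint_{|x|<r}g$. The function $W$ is positive and nondecreasing on $(0,\infty)$, with $W(\infty)=1$. Wherever $g>0$ we have $a_0\jb q\le H\le1/W$. Consequently
\[
m_g'\le\cN'/W,\qquad \cN'\le CKr^2W^{-3}.
\]
By \eqref{dPhi}, $W'\le CWm_g'/r\le C\cN'/r$. We use this in two ways.

Let $r_1=(N/K)^{1/3}$. Integrating over $(r_1,\infty)$ gives $W(r_1)\ge1-CN/r_1=1-C\alpha$. On $(0,r_1)$ we use instead $(W^4)'\le CKr$, which gives
\[
W^4\ge W(r_1)^4-CKr_1^2\ge1-C\alpha .
\]
So $W\ge1-C\alpha\ge1/2$ everywhere. It follows that $m_g\le2\cN\le C\min\{N,Kr^3\}$, and hence $2m_g/r\le C\alpha\le\beta/2$. Thus $g$ corresponds to a state, and $e^\mu=We^{-\lambda}\ge1-C\alpha$.
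\end{proof}

\subsection{Minimizers are static}

We record a fact about any nonzero state. By \eqref{field}, $\mu(r)\le-m(r)/r$. So $E\le e^{-m/(2r)}$ whenever $|v|^2\le m/r$. Since $\int^\infty r^{2-3/2-k}\dd r$ diverges for $k\le3/2$,
\begin{equation}\label{infinite}
\iint_{\{E<1\}}(1-E)^k\,\dd x\dd v=\infty\qquad\text{for }0\le k\le3/2 .
\end{equation}

Let $g$ be a minimizer. By Lemma \ref{lem:apriori} it is a state, and $E_g=E$. Let $V(e)$ be the measure of $\{E<e\}$ in the variables $(x,q)$. This set is bounded for $e<1$, and the level sets of $E$ are null. So $V$ is finite and continuous on $(0,1)$, and $V(1^-)=\infty$ by \eqref{infinite}.

Define $F(e)=g_0^\star(V(e))$ for $e<1$, and $F(e)=0$ otherwise. Then $F(E)$ is equimeasurable with $g_0$, and it belongs to $\cK(g_0)$. For $e<1$ and $c=F(e)$ we have
\begin{equation}\label{bathtub}
\iint_{E<e}g\ \le\ cV(e)+\iint(g-c)_+\ \le\ cV(e)+\iint(g_0-c)_+\ =\ \iint_{E<e}F(E).
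\end{equation}
Integrating over $e\in(0,1)$ gives $\iint(1-E)g\le\iint(1-E)F(E)$. By \eqref{EL} this is an equality, so \eqref{bathtub} is an equality for a.e.\ $e$. That forces $g\ge F(e)$ a.e.\ on $\{E<e\}$ and $g\le F(e)$ a.e.\ on $\{E\ge e\}$. Letting $e$ run through a countable dense set, we obtain $g=F(E)$ a.e.

Thus every minimizer is a monotone equilibrium equimeasurable with $g_0$. If $\{g_0>0\}$ has finite measure, then $F$ vanishes above some $E_0<1$, and the support of $g$ is compact.

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
There is an absolute constant $\eta_0>0$ with the following property. Suppose two monotone equilibria have the same distribution function, and both satisfy $\Gamma\le\eta$ and $-\mu\le\eta$ for some $\eta\le\eta_0$. Then they coincide.
\end{proposition}

\begin{proof}
In this proof all constants are absolute, and a tilde marks the second equilibrium.

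\step{1}{Layers} For each equilibrium we use as radial coordinate its own volume radius $R$, defined by $R^2\dd R=e^\lambda r^2\dd r$ and $R(0)=0$. All functions, including $r$, are now functions of $R$, and a prime denotes $\dd/\dd R$.

Let $K$ be the common essential supremum of the densities, and let $0<\ell<K$. Up to a null set, $\{f>\ell\}=\{E<E_\ell\}$ for some $E_\ell$. Since $0<d_f(\ell)<\infty$, \eqref{infinite} gives $e^{\mu(0)}<E_\ell<1$. The function
\[
h_\ell:=(\log E_\ell-\mu)_+
\]
is nonincreasing, takes values in $[0,\eta]$, and is positive exactly on an interval $[0,R_\ell)$ with $0<R_\ell<\infty$. Over each point of space, the layer $\{f>\ell\}$ is the ball $\{\jb v<e^{h_\ell}\}$.

Let $\nu(h)$, $u(h)$ and $\Pi(h)$ be the integrals of $1$, $\jb v-1$ and $v_r^2/\jb v$ over the ball $\{\jb v<e^h\}$. Then
\[
\nu=\tfrac{4\pi}3(e^{2h}-1)^{3/2},\qquad \frac{\dd\Pi}{\dd h}=e^h\nu .
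\]
On $[0,1]$, each of $\nu,u,\Pi$ is a power of $h$ times a smooth positive function. Put
\[
n=\int_0^K\nu(h_\ell)\,\dd\ell,\qquad w=\int_0^Ku(h_\ell)\,\dd\ell,\qquad\text{so that}\quad\rho=n+w,\qquad p=\int_0^K\Pi(h_\ell)\,\dd\ell .
\]
The functions $n,w,p$ are continuous and nonincreasing, and $w,p\le C\eta n$. Define
\[
N_\ell(R)=4\pi\int_0^R\nu(h_\ell)s^2\dd s,\qquad \cN(R)=\int_0^KN_\ell(R)\,\dd\ell=4\pi\int_0^Rns^2\dd s .
\]
By hypothesis $N_\ell(\infty)=\tilde N_\ell(\infty)$ for every $\ell$. Since $n$ is nonincreasing,
\begin{equation}\label{doubling}
4\pi R^3n\le3\cN,\qquad \cN(R)\le\cN(\sigma R)\le\sigma^3\cN(R)\quad\text{for }\sigma\ge1 .
\end{equation}

The field equations \eqref{field} take the form
\begin{equation}\label{Q}
\mu'=\frac A{R^2},\qquad A:=Q\cN,\qquad Q:=e^\lambda\Big(\frac Rr\Big)^4\Big(\frac m\cN+\frac{4\pi r^3p}{\cN}\Big),
\end{equation}
together with
\begin{equation}\label{rm}
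r^3=3\int_0^Re^{-\lambda}s^2\dd s,\qquad m-\cN=4\pi\int_0^R\big[(e^{-\lambda}-1)n+e^{-\lambda}w\big]s^2\dd s,\qquad e^{-2\lambda}=1-\frac{2m}r .
\end{equation}
It follows that $\lambda$, $r/R-1$, $m/\cN-1$, $r^3p/\cN$ and $\cN/R$ are all $O(\eta)$. Moreover
\[
R|p'|\le CnR\mu'\le C\eta n,\qquad r'=e^{-\lambda}R^2/r^2,\qquad m'=4\pi R^2e^{-\lambda}(n+w).
\]
With \eqref{doubling}, these show that $R\,\dd/\dd R$ applied to each of $\lambda$, $r/R$, $m/\cN$ and $r^3p/\cN$ is also $O(\eta)$. Therefore
\begin{equation}\label{Qbounds}
|\log Q|+R\,|(\log Q)'|\le C\eta .
\end{equation}
The same holds for the second equilibrium. We set
\[
\theta:=\sup_R|\log\tilde Q-\log Q|\le C\eta,
\]
and aim to show that $\theta=0$.

\step{2}{Comparison under dilations} We claim that, for $t\ge0$,
\begin{equation}\label{compare}
e^{(1-6\eta)t}\tilde A(e^tR)>A(R)\ \text{ for all }R>0\quad\Longrightarrow\quad\tilde N_\ell(e^tR)\ge N_\ell(R)\ \text{ for all }\ell,R .
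\end{equation}
Fix $\ell$ and let $\sigma=e^t$. Put $y(R)=e^{2h_\ell(R)}-1\le3\eta$ and $\hat y(R)=\sigma^2\big(e^{2\tilde h_\ell(\sigma R)}-1\big)$. Then
\[
\tilde N_\ell(\sigma R)-N_\ell(R)=\frac{16\pi^2}3\int_0^R\big(\hat y^{3/2}-y^{3/2}\big)s^2\dd s,
\]
and this difference vanishes at $R=\infty$. Where they are positive, $y$ and $\hat y$ satisfy
\[
y'=-2(1+y)\frac{A(R)}{R^2},\qquad \hat y'=-2(1+\sigma^{-2}\hat y)\frac{\sigma\tilde A(\sigma R)}{R^2}.
\]
Now $1+\sigma^{-2}y\ge(1+y)e^{-2yt}\ge(1+y)e^{-6\eta t}$. So the hypothesis of \eqref{compare} implies that $\hat y'<y'$ at every $R>0$ where $\hat y=y>0$.

Suppose that $\hat y<y$ at some $R_0$ and $\hat y>y$ at some $R_1>R_0$. Then $\hat y>0$ on $[R_0,R_1]$, and at the first crossing after $R_0$ we would have $\hat y=y>0$ and $\hat y'\ge y'$. This is impossible. Hence $\hat y-y$ is first nonnegative and then nonpositive. As the total integral is zero, every partial integral is nonnegative. This proves \eqref{compare}. It also holds with the two equilibria exchanged.

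\step{3}{Contraction} Let
\[
\delta:=\inf\big\{t\ge0\ :\ \cN(e^{-t}R)\le\tilde\cN(R)\le\cN(e^tR)\ \text{ for all }R\big\}.
\]
The ratio $\tilde\cN/\cN$ is bounded above and below by positive constants, because both functions are comparable to $R^3$ near $0$ and they have the same limit at infinity. So \eqref{compare} applies in both directions for large $t$. Integrating its conclusion in $\ell$ shows that $\delta<\infty$.

Now let $t>\frac45\delta+2\theta$. By \eqref{doubling} and \eqref{Qbounds},
\[
\tilde\cN(e^tR)\ge\cN(e^{t-\delta}R)\ge e^{-3\delta/5}\cN(R),\qquad \tilde Q(e^tR)\ge e^{-\theta-C\eta t}Q(R).
\]
If $\eta_0$ is small, then $(1-6\eta-C\eta)t\ge\frac34t>\frac35\delta+\theta$. So \eqref{compare} applies in both directions, and integrating in $\ell$ gives $\delta\le t$. Thus $\delta\le\frac45\delta+2\theta$, that is, $\delta\le10\theta$. We may then use any $t>10\theta$ and pass to the limit. With $\tau:=e^{10\theta}$, we obtain
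\begin{equation}\label{layers}
N_\ell(R/\tau)\le\tilde N_\ell(R)\le N_\ell(\tau R)\qquad\text{for all }\ell,R .
\end{equation}

\step{4}{The relativistic corrections} By \eqref{layers}, \eqref{doubling} and \eqref{Qbounds},
\[
\tilde R_\ell\le\tau R_\ell,\qquad |\log(\tilde\cN/\cN)|\le C\theta,\qquad \tilde A(\tau R)\le e^{C\theta}A(R).
\]
Since $h_\ell(R)=\int_R^{R_\ell}As^{-2}\dd s$ for $R<R_\ell$, it follows that $\tilde h_\ell(\tau R)\le e^{C\theta}h_\ell(R)$. The same is true with the equilibria exchanged. By the form of $\nu,u,\Pi$, each $\varphi\in\{n,w,p\}$ then satisfies
\[
e^{-C\theta}\varphi(\tau R)\le\tilde\varphi(R)\le e^{C\theta}\varphi(R/\tau).
\]
Being nonincreasing, $\varphi(R)$ lies between the same bounds. So
\[
|\tilde\varphi-\varphi|(R)\le e^{C\theta}\varphi(R/\tau)-e^{-C\theta}\varphi(\tau R).
\]
For $n$ and $w$ we integrate this inequality and change variables. For $p$ we use $p+R|p'|\le C\eta n$ and \eqref{doubling}. The result is
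\begin{equation}\label{diffs}
\int_0^R|\tilde n-n|s^2\dd s\le C\theta\cN,\qquad\int_0^R|\tilde w-w|s^2\dd s\le C\eta\theta\cN,\qquad R^3|\tilde p-p|\le C\eta\theta\cN .
\end{equation}

Let $D=\sup_R|\tilde\lambda-\lambda|$. From \eqref{rm} and \eqref{diffs},
\[
\Big|\frac{\tilde r}R-\frac rR\Big|\le CD,\qquad\Big|\frac{\tilde m}{\tilde\cN}-\frac m\cN\Big|+\Big|\frac{\tilde r^3\tilde p}{\tilde\cN}-\frac{r^3p}\cN\Big|\le C(D+\eta\theta).
\]
Write $m/r=(m/\cN)(R/r)(\cN/R)$ and recall that $\cN/R=O(\eta)$. The last equation in \eqref{rm} then gives $D\le C\eta(D+\theta)$, so $D\le C\eta\theta$. Inserting these bounds in \eqref{Q} yields $\theta\le C\eta\theta$.

For small $\eta_0$ we conclude that $\theta=D=0$. Then $\tilde r=r$, and \eqref{layers} gives $\tilde h_\ell=h_\ell$ for every $\ell$. The two densities have the same level sets, so they are equal a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ground}]
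Decrease $\alpha_0$ so that the bounds in Lemma \ref{lem:apriori} are at most $\eta_0$. We have shown that $\sB_\beta$ has minimizers on $\cK(g_0)$, and that each is a monotone equilibrium equimeasurable with $g_0$, with $\Gamma\le C\alpha$. By Proposition \ref{prop:unique} there is exactly one.

Take $g_0$ to be the canonical density of $f_0$. Every competitor in \eqref{vp} gives an element of $\cK(g_0)$ with $\sB_\beta=\sB$, and the minimizer of $\sB_\beta$ is itself a competitor. So it is the unique solution of \eqref{vp}, and (i) and (ii) hold.

For (iii), let $F(E)$ be a monotone equilibrium in $\cO_{f_0}\cap\{\Gamma\le\beta\}$. Its mass is finite, so $F=0$ on $(1,\infty)$. Hence Lemma \ref{lem:apriori} applies to it, and Proposition \ref{prop:unique} shows that it equals $f_*$.
\end{proof}

\subsection{Minimizers of Casimirs}

\begin{proof}[Proof of Theorem \ref{thm:casimir}]
(i) Let $B_0=\sB(f_0)<0$. We minimize $\iint\chi(g)$ on the larger set
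\[
S=\{g\in\cK(g_0):\ \sB_\beta(g)\le B_0\}.
\]
By Lemma \ref{lem:lsc} and the convexity of $\chi$, a minimizer exists. Let $g$ be any minimizer. It is nonzero because $B_0<0$.

Let $\tilde g$ be the unique minimizer of $\sB_\beta$ on $\cK(g)\subset\cK(g_0)$. It is equimeasurable with $g$, so it has the same Casimir, and $\sB_\beta(\tilde g)\le\sB_\beta(g)\le B_0$. Suppose that $\sB_\beta(\tilde g)<B_0$. As in \cite{DD}, we spend the energy gained on further mixing. For $s<1$ close to $1$, the function $s\tilde g$ lies in $S$ and has a strictly smaller Casimir, which is a contradiction. Hence $\sB_\beta(\tilde g)=\sB_\beta(g)=B_0$, and $g=\tilde g$ by uniqueness.

So every minimizer on $S$ is the ground state of its own orbit and belongs to the set in the statement. The two problems therefore have the same minimizers.

(ii) We minimize $J(g)=\sB_\beta(g)+\iint g^\gamma$ on $\{g\in\cX\cap L^\gamma:\ \sN(g)\le N\}$. In Lemma \ref{lem:test} take $N'=N$ and $P^2=a_0N/(2L)$. As $L\to\infty$ we find
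\[
J\le-\frac{a_0N^2}{4L}+O\big(L^{-3/(2k)}\big)<0,
\]
since $k<3/2$. Minimizing sequences are bounded in $L^\gamma$ and have bounded $\sM_\beta$. So Lemma \ref{lem:lsc} provides a minimizer, and any minimizer $g$ is nonzero.

Put $G=E_g-1+\gamma g^{1/k}$ and $E_0=1+\min\{0,\operatorname{ess\,inf}G\}\in[0,1]$. By \eqref{var}, $\iint Gg\le\iint G\tilde g$ for every admissible $\tilde g$. The infimum of the right side is $(E_0-1)N$. Since $G\ge E_0-1$ a.e., it follows that $G=E_0-1$ a.e.\ on $\{g>0\}$, and that $\sN(g)=N$ unless $E_0=1$. Thus
\[
g=\gamma^{-k}(E_0-E_g)_+^k\le1 .
\]
Lemma \ref{lem:apriori} applies with $K=1$, so $g$ is a state with $\Gamma\le\beta/2$ and $E_g=E$. By \eqref{infinite}, $E_0<1$. Hence $g$ has compact support and $\sN(g)=N$. On states with $\sN=N$ and $\Gamma\le\beta$, the functional in the statement equals $J+N$. So the two problems have the same minimizers.
\end{proof}

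\section{Excluding departures from equilibrium}\label{sec:stab}

Let $f_*=F(E)$ be as in Theorem \ref{thm:stab}, with canonical density $g_*$, and let $K=\|g_*\|_{L^\infty}$. By \S\ref{sec:min}, $g_*$ is the unique minimizer of $\sB_\beta$ on $\cK(g_*)$. Note that $|q|$ is bounded on its support. We first compare the two sets of variables.

\begin{lemma}\label{lem:variables}
Let $f_n$ be states with $\Gamma(f_n)\le\beta$ and canonical densities $g_n$. Then $\|f_n-f_*\|\to0$ if and only if $\iint\jb q|g_n-g_*|\to0$.
\end{lemma}

\begin{proof}
Either condition implies that $m_n\to m_*$ uniformly, the second by \eqref{basic}. So $\lambda_n\to\lambda_*$ pointwise on $r>0$. Let $T_n:(x,v)\mapsto(x,q)$ be the change of variables defined by $\lambda_n$. Since $1\le e^{2\lambda_n}\le(1-\beta)^{-1}$, the quantity $\iint\jb q|g_n-g_*|$ is comparable to $\|f_n-g_*\circ T_n\|$. Now
\[
g_*\circ T_n=F\Big(e^{\mu_*}\sqrt{1+e^{2(\lambda_n-\lambda_*)}v_r^2+|v_\perp|^2}\Big).
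\]
As $F$ has at most countably many discontinuities, this converges to $f_*$ a.e. It is dominated by $f_*(x,\sqrt{1-\beta}\,v)$. Hence $\|g_*\circ T_n-f_*\|\to0$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $g_n\in\cX$ satisfy $\sM_\beta(g_n)\to\sM_\beta(g_*)$, and let their decreasing rearrangements satisfy $g_n^\star\to g_*^\star$ in $L^1(0,\infty)$. Then $\iint\jb q|g_n-g_*|\to0$.
\end{proposition}

\begin{proof}
\step{1}{No mixing and no evaporation} Let $\bar g_n=\min\{g_n,K\}$. Then $\iint(g_n-\bar g_n)\to0$, and \eqref{basic} gives $\limsup_n\sB_\beta(\bar g_n)\le\sB_\beta(g_*)$. Any weak $L^2$ limit point of $\bar g_n$ lies in $\cK(g_*)$, and it is a minimizer by Lemma \ref{lem:lsc}. So $\bar g_n\rightharpoonup g_*$.

The convergence of the rearrangements gives $\|\bar g_n\|_{L^2}\to\|g_*\|_{L^2}$, so the convergence is strong in $L^2$. Thus $g_n\to g_*$ in measure. Since also $\sN(g_n)\to\sN(g_*)$, Scheff\'e's lemma yields $g_n\to g_*$ in $L^1$.

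\step{2}{No concentration of mass} Let $g_n^\flat=\min\{g_n,g_*\}$. By Step 1, $\iint\jb q(g_*-g_n^\flat)\to0$, and therefore $\sM_\beta(g_n^\flat)\to\sM_\beta(g_*)$. Apply \eqref{duhamel} with $g=g_n^\flat$ and $\tilde g=g_n$. Because $g_n^\flat\le g_*$, we have, uniformly in $n$,
\[
\int_0^\infty b\,\dd r\le C\iint\frac{\jb q}{|x|}\,g_*<\infty .
\]
So there is $c>0$ such that
\[
c\iint\jb q(g_n-g_n^\flat)\le\sM_\beta(g_n)-\sM_\beta(g_n^\flat)\longrightarrow0 .
\]
Since $|g_n-g_*|=(g_n-g_n^\flat)+(g_*-g_n^\flat)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Suppose the first assertion fails for some $\varepsilon$. Then there are solutions $f_n$ and times $t_n$ with $\|f_n(0)-f_*\|\to0$, with $\Gamma\le\beta$ at times $0$ and $t_n$, and with $\|f_n(t_n)-f_*\|>\varepsilon$.

By Lemma \ref{lem:variables}, $g_n(0)\to g_*$ in $L^1$. Rearrangement is a contraction in $L^1$ and the distribution function is conserved, so $g_n(t_n)^\star\to g_*^\star$ in $L^1$. Since $\Gamma(f_n(t_n))\le\beta$ and the ADM mass is conserved,
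\[
\sM_\beta(g_n(t_n))=\sM(f_n(t_n))=\sM(f_n(0))\longrightarrow\sM_\beta(g_*).
\]
Proposition \ref{prop:compact} and Lemma \ref{lem:variables} now give $\|f_n(t_n)-f_*\|\to0$, a contradiction.

Finally, $\|f(t)-f_*\|\le\varepsilon$ implies $|m(t,r)-m_*(r)|\le\varepsilon$ for all $r$. By Theorem \ref{thm:ground}(ii) we get $2m(t,r)/r\le\beta/2+2\varepsilon/r$, which is less than $\beta$ for $r>4\varepsilon/\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK20} H. Andr\'easson and M. Kunze, \emph{Comments on the paper `Static solutions of the Vlasov--Einstein system' by G. Wolansky}, Arch. Ration. Mech. Anal. 235 (2020).

\bibitem{AK23} H. Andr\'easson and M. Kunze, \emph{Static solutions to the spherically symmetric Einstein--Vlasov system: a particle-number-Casimir approach}, SIAM J. Math. Anal. 55 (2023).

\bibitem{Buchdahl} H. A. Buchdahl, \emph{General relativistic fluid spheres}, Phys. Rev. 116 (1959).

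\bibitem{Burton} G. R. Burton, \emph{Global nonlinear stability for steady ideal fluid flow in bounded planar domains}, Arch. Ration. Mech. Anal. 176 (2005).

\bibitem{DD} M. Dolce and T. D. Drivas, \emph{On maximally mixed equilibria of two-dimensional perfect fluids}, Arch. Ration. Mech. Anal. 246 (2022); arXiv:2204.03587.

\bibitem{Douglas} R. J. Douglas, \emph{Rearrangements of functions on unbounded domains}, Proc. Roy. Soc. Edinburgh Sect. A 124 (1994).

\bibitem{GuoRein} Y. Guo and G. Rein, \emph{Isotropic steady states in galactic dynamics}, Comm. Math. Phys. 219 (2001).

\bibitem{HLR} M. Had\v zi\'c, Z. Lin and G. Rein, \emph{Stability and instability of self-gravitating relativistic matter distributions}, Arch. Ration. Mech. Anal. 241 (2021).

\bibitem{HR13} M. Had\v zi\'c and G. Rein, \emph{Stability for the spherically symmetric Einstein--Vlasov system: a coercivity estimate}, Math. Proc. Cambridge Philos. Soc. 155 (2013).

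\bibitem{HR15} M. Had\v zi\'c and G. Rein, \emph{On the small redshift limit of steady states of the spherically symmetric Einstein--Vlasov system and their stability}, Math. Proc. Cambridge Philos. Soc. 159 (2015).

\bibitem{IT} J. R. Ipser and K. S. Thorne, \emph{Relativistic, spherically symmetric star clusters. I. Stability theory for radial perturbations}, Astrophys. J. 154 (1968).

\bibitem{KM} H. E. Kandrup and P. J. Morrison, \emph{Hamiltonian structure of the Vlasov--Einstein system and the problem of stability for spherical relativistic star clusters}, Ann. Physics 225 (1993).

\bibitem{LMR11} M. Lemou, F. M\'ehats and P. Rapha\"el, \emph{A new variational approach to the stability of gravitational systems}, Comm. Math. Phys. 302 (2011).

\bibitem{LMR12} M. Lemou, F. M\'ehats and P. Rapha\"el, \emph{Orbital stability of spherical galactic models}, Invent. Math. 187 (2012).

\bibitem{LB} D. Lynden-Bell, \emph{Statistical mechanics of violent relaxation in stellar systems}, Mon. Not. R. Astron. Soc. 136 (1967).

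\bibitem{RaR} T. Ramming and G. Rein, \emph{Spherically symmetric equilibria for self-gravitating kinetic or fluid models in the nonrelativistic and relativistic case: a simple proof for finite extension}, SIAM J. Math. Anal. 45 (2013).

\bibitem{Rein} G. Rein, \emph{Stability and instability results for equilibria of a (relativistic) self-gravitating collisionless gas: a review}, Classical Quantum Gravity 40 (2023).

\bibitem{RR92} G. Rein and A. D. Rendall, \emph{Global existence of solutions of the spherically symmetric Vlasov--Einstein system with small initial data}, Comm. Math. Phys. 150 (1992).

\bibitem{RR93} G. Rein and A. D. Rendall, \emph{Smooth static solutions of the spherically symmetric Vlasov--Einstein system}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 59 (1993).

\bibitem{Shn} A. I. Shnirelman, \emph{Lattice theory and flows of ideal incompressible fluid}, Russian J. Math. Phys. 1 (1993).

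\bibitem{THL} S. Tremaine, M. H\'enon and D. Lynden-Bell, \emph{$H$-functions and mixing in violent relaxation}, Mon. Not. R. Astron. Soc. 219 (1986).

\bibitem{Wol} G. Wolansky, \emph{Static solutions of the Vlasov--Einstein system}, Arch. Ration. Mech. Anal. 156 (2001).

\bibitem{Zel} Ya. B. Zeldovich, \emph{The collapse of a small mass in the general theory of relativity}, Soviet Phys. JETP 15 (1962).

\end{thebibliography}

\end{document}
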